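\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The large-$N$ limit of the $O(N)$ model on graphs]
{The large-$N$ limit of the spin $O(N)$ model on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $N\to\infty$ limit of the ferromagnetic spin $O(N)$ model on an arbitrary weighted
graph with bounded total coupling at each vertex. The limiting magnetization is the largest solution
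of $m_x=(1+R_x(m))^{-1/2}$, where $R_x(m)$ is an effective resistance in a network whose
conductances are proportional to $m_um_v$. In a positive field the convergence holds at rate $1/N$,
uniformly in the graph. Every infinite connected graph has a sharp critical temperature, given by a
variational formula. We compute it on transitive graphs and on trees, and show that it is positive on
supercritical percolation clusters in dimension at least three. We also disprove two assertions of the
physics literature: transience on average does not imply spontaneous magnetization, and the
large-$N$ critical exponents are not determined by the spectral dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The limit of infinitely many spin components is one of the few exact solutions available for a
ferromagnet with continuous symmetry. Stanley \cite{Stanley} observed that on a homogeneous lattice
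the $O(N)$ model converges to the spherical model of Berlin and Kac \cite{BerlinKac}, and Kac and
Thompson \cite{KacThompson} proved this for the free energy. The solution is simple because
translation invariance reduces all the constraints $|S_x|=1$ to a single one.

This paper treats the same limit without any symmetry. For couplings $J$, inverse temperature
$\beta$ and field $h$, the saddle-point method leads to one Lagrange multiplier $\lambda_x$ at every
vertex. With $L=\operatorname{diag}(\lambda)-\beta J$, the multipliers and the magnetization $m$ are
determined by
\begin{equation}\label{eq-saddle}
 Lm=h,\qquad m_x^2+L^{-1}(x,x)=1\quad\text{for all }x.\tag{$*$}
\end{equation}
This is the generalized spherical model of Knops \cite{Knops}. In the thermodynamic limit it is an
infinite system of nonlocal equations. The basic questions are whether it describes the local
observables of the $O(N)$ model in infinite volume, on which graphs it orders, and at which
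temperature.

The translation-invariant theory is well developed. Convergence of correlations was proved by Pearce
and Thompson \cite{PearceThompson} and by Shcherbina \cite{Shcherbina}, and Kupiainen
\cite{Kupiainen} controlled the $1/N$ expansion above the critical temperature. Aru and Korzhenkova
\cite{AruKorzhenkova} identified the limiting field on tori at all temperatures; their list of
further questions includes the extension of the spherical theory to general weighted graphs. Jiang,
Hou and Li \cite{JiangHouLi} obtained volume-uniform estimates on periodic boxes at and below the
critical temperature. For inhomogeneous couplings, the free energy and the correlations of the
generalized spherical model were studied in \cite{Knops,ABC,Shcherbina,KKPS}. The system
\eqref{eq-saddle} has been solved only in special cases, such as decorated lattices \cite{KPS} and
finite trees in zero field; see the recent account of Titov and Trombettoni \cite{TitovTrombettoni}.

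The prevailing picture on general graphs comes from two papers. Recurrence of the random walk excludes
order \cite{Cassi,MerklWagner}, and Burioni, Cassi and Vezzani \cite{BCV} asserted a converse: every
$O(N)$ model orders at low temperature on every graph that is transient on average. Burioni, Cassi and
Destri \cite{BCD} asserted that the large-$N$ critical exponents are those of the spherical model, and
therefore depend only on the spectral dimension. This description is still in use
\cite{TitovTrombettoni}. As we shall see, neither assertion holds in the stated generality.

Our approach is to use $m$, rather than $\lambda$, as the unknown. The ground-state transform turns
$L$ into the Laplacian of a network with conductances $\beta J_{uv}m_um_v$, and \eqref{eq-saddle}
becomes
\[
 m_x=\bigl(1+R_x(m)\bigr)^{-1/2},
\]
where $R_x(m)$ is the effective resistance from $x$ to the ground. By Rayleigh's principle the right
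side is increasing in $m$, so the equation has a comparison principle. Conductances of this product
form also occur, as random variables, in the hyperbolic sigma model of Disertori, Spencer and
Zirnbauer \cite{DSZ}. Monotonicity in the couplings is an inequality of Griffiths type; for such
inequalities in the generalized spherical model see \cite{ABC}.

There are three groups of results. The first concerns the passage to the limit. We show that the
$O(N)$ magnetization in a positive field is within $C/N$ of $m$, with a constant that does not depend
on the graph. The proof pairs the two variational principles for effective resistance with two
inequalities valid at finite $N$. Dirichlet's principle is combined with Mermin's classical Bogoliubov
inequality \cite{Mermin}. Thomson's principle is combined with a bound on the spin currents of the XY
model obtained by conditioning on $N-2$ components, a conditioning that goes back at least to
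\cite{KPV}. No expansion and no reflection positivity is used.

The second group concerns the phase transition. On every infinite connected graph we obtain a sharp
threshold $\beta_c$ and a variational formula for it. On a tree it depends only on the branching
number, as in the theorems of Lyons \cite{Lyons} and of Pemantle and Steif \cite{PemantleSteif} for
finite $N$. It is finite on supercritical percolation clusters in dimension $d\geq3$; for the XY model
the corresponding statement is due to Dario and Garban \cite{DarioGarban}.

The third group consists of counterexamples to the assertions of \cite{BCV} and \cite{BCD}. The one
for \cite{BCD} is a rigorous instance of the smearing of a transition by layered disorder, a mechanism
described by Vojta \cite{Vojta}.

Section~1 states the results. Section~2 proves the comparison principle and the formula for
$\beta_c$. Section~3 proves the uniform large-$N$ limit. Section~4 treats transitive graphs, trees and
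percolation clusters, and Section~5 constructs the counterexamples.

\section{Setting and main results}

We first define the model and the limiting equation, and then state the results. The proofs are given
in the later sections.

\subsection{Networks and the $O(N)$ model}
A \emph{network} is a finite or countable set $V$ with couplings $J_{xy}=J_{yx}\geq0$, $J_{xx}=0$,
such that every vertex has finitely many neighbors and
\[
 D:=\sup_x\sum_yJ_{xy}<\infty.
\]
A \emph{graph} is a network with $J_{xy}\in\{0,1\}$, so graphs have bounded degree. Sums over $xy$ run
over unordered pairs. Fix $\beta>0$ and bounded fields $h_x\geq0$. For finite $V$, the $O(N)$ model is
the probability measure on $(\mathbb S^{N-1})^V$ with density proportional to
\[
 \exp\Bigl(N\beta\sum_{xy}J_{xy}\,S_x\cdot S_y+N\sum_xh_xS_x^1\Bigr).
\]
Its expectation is written $\av{\cdot}$. For a finite subset $\Lambda$ of a general network,
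$\av{\cdot}^+_\Lambda$ denotes the model with $S_y=e_1$ outside $\Lambda$. This is the model on the
finite network $\Lambda$ with fields
\[
 h_x^\Lambda:=h_x+\beta\sum_{y\notin\Lambda}J_{xy}.
\]

\subsection{The resistance equation}
For bounded $\psi:V\to[0,\infty)$ and finitely supported $\varphi:V\to\mathbb R$, set
\begin{equation}\label{eq-energy}
 \cE_\psi(\varphi):=\beta\sum_{xy}J_{xy}\psi_x\psi_y(\varphi_x-\varphi_y)^2+\sum_xh_x\psi_x\varphi_x^2,
 \qquad
 R_x(\psi):=\sup_{\varphi_x\neq0}\frac{\varphi_x^2}{\cE_\psi(\varphi)}\in(0,\infty].
\end{equation}
Thus $R_x(\psi)$ is the effective resistance from $x$ to a ground vertex, wired to infinity, when the
edge $uv$ has conductance $\beta J_{uv}\psi_u\psi_v$ and $u$ is joined to the ground with conductance
$h_u\psi_u$. The \emph{resistance equation} is
\begin{equation}\label{eq-main}
 m_x=\bigl(1+R_x(m)\bigr)^{-1/2},\qquad x\in V.
\end{equation}
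A function $\psi:V\to[0,1]$ is a \emph{subsolution} if $\psi_x\leq(1+R_x(\psi))^{-1/2}$ for all $x$.
Equivalently,
\begin{equation}\label{eq-sub}
 \psi_x^2\varphi_x^2\leq(1-\psi_x^2)\,\cE_\psi(\varphi)
 \qquad\text{for all $x$ and all finitely supported $\varphi$}.
\end{equation}

The link with \eqref{eq-saddle} is the ground-state transform. If $\psi>0$ and
$L=\operatorname{diag}(\lambda)-\beta J$ satisfies $L\psi=h$, then
\begin{equation}\label{eq-ground}
 \sum_x\psi_x\varphi_x\,\bigl(L(\psi\varphi)\bigr)_x=\cE_\psi(\varphi).
\end{equation}
On a finite network with $L$ invertible this gives $L^{-1}(x,x)=\psi_x^2R_x(\psi)$.

\begin{prop}\label{prop-basic}
Every network has a largest subsolution $m=m(\beta,h)$, and it solves \eqref{eq-main}. Moreover:
\begin{enumerate}[\rm(i)]
\item $m$ is nondecreasing in each $\beta J_{xy}$ and in each $h_x$.
\item For all $x,y\in V$,
\[
 m_x\geq\frac{h_x}{1+h_x},\qquad m_x\geq\tfrac14\min\{1,\beta J_{xy}\}\,m_y.
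\]
\item Let $m^\Lambda$ be the largest subsolution on the finite network $\Lambda$ with fields
$h^\Lambda$, extended by $1$ outside $\Lambda$. Then $m^\Lambda\downarrow m$ as $\Lambda\uparrow V$.
For constant fields, $m(\beta,h)\downarrow m(\beta,0)$ as $h\downarrow0$.
\end{enumerate}
\end{prop}

\subsection{Uniform large-$N$ limit}
The first theorem identifies $m$ with the limiting magnetization.

\begin{theorem}\label{thm-limit}
For every $K\geq1$ there is $C=C(K)$ with the following property. Let $V$ be a finite network such that
\begin{equation}\label{eq-K}
 h_x\geq K^{-1},\qquad h_x+\beta\sum_yJ_{xy}\leq K\qquad\text{for all }x.
\end{equation}
Let $g$ be the inverse of the matrix of the quadratic form $\cE_m$. Then, for all $N$ and all $x,y$,
\[
 \bigl|\av{S_x^1}-m_x\bigr|\leq\frac CN,\qquad
 \bigl|\av{S_x\cdot S_y}-m_xm_y\bigl(1+g(x,y)\bigr)\bigr|\leq\frac C{\sqrt N}.
\]
\end{theorem}

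\begin{corollary}\label{cor-infinite}
Let $V$ be an infinite connected network.
\begin{enumerate}[\rm(i)]
\item For a constant field $h>0$,
\[
 \limsup_{\Lambda\uparrow V}\bigl|\av{S^1_x}^+_\Lambda-m_x(\beta,h)\bigr|\leq C/N,
\]
where $C$ depends only on $\beta D$ and $h$. In particular, $\av{S_x^1}^+_\Lambda\to m_x(\beta,h)$ as
$N\to\infty$ and $\Lambda\uparrow V$ in any manner.
\item At $h=0$, let $\mathcal G_N$ be the set of infinite-volume Gibbs states. Then
\[
 \limsup_{N\to\infty}\ \sup_{\mu\in\mathcal G_N}\Bigl|\int S_x\,d\mu\Bigr|\leq m_x(\beta,0).
\]
\end{enumerate}
\end{corollary}

We call $m(\beta):=m(\beta,0)$ the large-$N$ spontaneous magnetization.

\begin{remark}
The constant in Theorem~\ref{thm-limit} is not uniform as $h\downarrow0$. Accordingly, order means that
the magnetization stays positive when the field is removed after the limits in $N$ and $\Lambda$. We do
not prove order in zero field at a fixed finite $N$.
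\end{remark}

\subsection{Sharp critical temperature}
Let $\rho_x(\psi)$ denote the resistance \eqref{eq-energy} for $\beta=1$ and $h=0$. Then
$\rho_x(1)=R(x\leftrightarrow\infty)$ is the usual effective resistance to infinity, and
$\psi_x^2\rho_x(\psi)$ is unchanged when $\psi$ is multiplied by a positive constant.

\begin{theorem}\label{thm-critical}
On an infinite connected network, define
\begin{equation}\label{eq-betac}
 \beta_c:=\inf_\psi\ \sup_{x:\,\psi_x>0}\ \psi_x^2\,\rho_x(\psi),
\end{equation}
where the infimum is over bounded $\psi\geq0$ that are not identically zero. Then
$\beta_c\in[1/D,\infty]$. For $\beta<\beta_c$ we have $m(\beta)\equiv0$. For $\beta>\beta_c$ we have
$m_x(\beta)>0$ at every vertex, and
\begin{equation}\label{eq-sqrt}
 \inf_xm_x(\beta)\leq\sqrt{1-\beta_c/\beta}\leq\sup_xm_x(\beta).
\end{equation}
\end{theorem}

In particular $\beta_c=\infty$ on recurrent networks, and
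$\beta_c\leq\sup_xR(x\leftrightarrow\infty)$ always. Lemma~\ref{lem-embed} below shows that finiteness
of $\beta_c$ passes from a graph to every graph into which it embeds with bounded stretch and
congestion.

\subsection{Transitive graphs, trees and percolation clusters}
The branching number of a rooted tree is
$b=\sup\{\lambda:\inf_\Pi\sum_{v\in\Pi}\lambda^{-|v|}>0\}$, where $\Pi$ ranges over the vertex sets
that separate the root from infinity.

\begin{theorem}\label{thm-examples}
The following assertions hold for infinite connected graphs.
\begin{enumerate}[\rm(a)]
\item On a quasi-transitive graph, $\beta_c<\infty$ if and only if the graph is transient. In that case
$m_x(\beta)$ is bounded above and below by constant multiples of $\sqrt{1-\beta_c/\beta}$ for all
$\beta>\beta_c$. On a transitive graph, $\beta_c=R(x\leftrightarrow\infty)$ and
$m_x(\beta)=\sqrt{1-\beta_c/\beta}$ for $\beta>\beta_c$.
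\item On a tree with branching number $b$,
\[
 \beta_c=\frac b{b^2-1}\in(0,\infty].
\]
\item For bond percolation on $\Z^d$ with $d\geq3$ and $p>p_c$, the critical value $\beta_c$ of the
infinite cluster is almost surely a finite constant.
\end{enumerate}
\end{theorem}

\subsection{Two counterexamples}
The bound \eqref{eq-toa} below is a strong form of transience on average. It implies the hypothesis of
\cite{BCV}.

\begin{theorem}\label{thm-toa}
There is a subdivision of $\Z^3$ whose balls $B_n$ about the origin satisfy
\begin{equation}\label{eq-toa}
 \sup_n\frac1{|B_n|}\sum_{x\in B_n}R(x\leftrightarrow\infty)<\infty,
\end{equation}
but for which $\beta_c=\infty$. Moreover, for every finite $N\geq1$ and every $\beta$, the model on
$B_n$ with free or plus boundary conditions satisfies
\[
 \lim_{h\downarrow0}\limsup_{n\to\infty}\frac1{|B_n|}\sum_{x\in B_n}\bigl|\av{S^1_x}\bigr|=0.
\]
\end{theorem}

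For the second example, let $(w_k)_{k\in\Z}$ be independent with a common law on $[\frac12,1]$. Give
each nearest-neighbor edge of $\Z^4$ the coupling $J_{xy}=\min\{w_{x_4},w_{y_4}\}$. These couplings
are comparable to constant ones, so the spectral dimension is four. With $\Lambda_n=[-n,n]^4$, the
order parameter is
\[
 \overline m(\beta):=\lim_{h\downarrow0}\lim_{n\to\infty}\lim_{N\to\infty}
 \frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}\av{S^1_x}^+_{\Lambda_n}.
\]
Let $\beta_0$ be the critical value of $\Z^4$ with unit couplings.

\begin{theorem}\label{thm-smeared}
The law of $w_0$ can be chosen so that, almost surely, $\beta_c=\beta_0$ and
\[
 0<\overline m(\beta)\leq\exp\Bigl(-\frac1{\beta-\beta_0}\Bigr)
 \qquad\text{for }\beta_0<\beta\leq\tfrac32\beta_0 .
\]
\end{theorem}

Thus the magnetization vanishes faster than every power of $\beta-\beta_c$, whereas the spherical
exponent is $1/2$.

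\section{Comparison principle and critical temperature}

\subsection{The largest subsolution}
\begin{proof}[Proof of Proposition~\ref{prop-basic}]
Put $\Phi_x(\psi):=(1+R_x(\psi))^{-1/2}$. Since $\cE_\psi$ is nondecreasing in $\psi$, so is $\Phi$.
Let $m$ be the pointwise supremum of all subsolutions. Every subsolution satisfies
$\psi\leq\Phi(\psi)\leq\Phi(m)$, so $m\leq\Phi(m)$. It follows that $\Phi(m)\leq\Phi(\Phi(m))$. Hence
$\Phi(m)$ is a subsolution, and $\Phi(m)=m$. Increasing $\beta J$ or $h$ enlarges the set of
subsolutions, which proves (i).

For (ii), let $\psi$ equal $\varepsilon:=h_x/(1+h_x)$ at $x$ and vanish elsewhere. Then
$\cE_\psi(\varphi)=h_x\varepsilon\varphi_x^2$, and \eqref{eq-sub} holds because
$\varepsilon\leq(1-\varepsilon^2)h_x$. This gives the first bound.

Next put $\kappa:=\frac14\min\{1,\beta J_{xy}\}$ and suppose that $m_x<\kappa m_y$. Let $\psi$ agree
with $m$ except that $\psi_x=\kappa m_y$. Since $\psi\geq m$, it satisfies the subsolution inequality
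away from $x$, and $R_y(\psi)\leq R_y(m)\leq m_y^{-2}$. From
$\varphi_x^2\leq2(\varphi_x-\varphi_y)^2+2\varphi_y^2$ we obtain
\[
 R_x(\psi)\leq\frac2{\beta J_{xy}\kappa m_y^2}+\frac2{m_y^2},
 \qquad\text{so}\qquad
 \psi_x^2\bigl(1+R_x(\psi)\bigr)\leq3\kappa^2+\frac{2\kappa}{\beta J_{xy}}\leq1.
\]
Thus $\psi$ is a subsolution, contrary to the maximality of $m$.

For (iii), observe that if $\varphi$ is supported in $\Lambda$ and $\psi=1$ outside $\Lambda$, then
$\cE_\psi(\varphi)$ is the energy in the finite network $\Lambda$ with fields $h^\Lambda$. By
\eqref{eq-sub}, the restrictions to $\Lambda$ of $m$ and of $m^{\Lambda'}$, $\Lambda'\supset\Lambda$,
are therefore subsolutions on that network. Hence $m\leq m^{\Lambda'}\leq m^\Lambda$. For fixed $x$
and $\varphi$, the inequality \eqref{eq-sub} involves finitely many values of $\psi$, so it passes to
the limit $\Lambda\uparrow V$. The limit is a subsolution and dominates $m$, so it equals $m$. The
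limit $h\downarrow0$ is handled in the same way.
\end{proof}

\subsection{Proof of the sharp transition}
\begin{proof}[Proof of Theorem~\ref{thm-critical}]
Taking $\varphi=\mathbf 1_{\{x\}}$ gives $\psi_x^2\rho_x(\psi)\geq\psi_x/(D\sup\psi)$, so
$\beta_c\geq1/D$.

Suppose that $m=m(\beta)$ is not identically zero. By Proposition~\ref{prop-basic}(ii) it is positive
everywhere, and \eqref{eq-main} reads $m_x^2\rho_x(m)=\beta(1-m_x^2)$. Using $m$ in \eqref{eq-betac}
gives
\[
 \beta_c\leq\beta\bigl(1-\inf_xm_x^2\bigr).
\]
This shows that $m\equiv0$ for $\beta<\beta_c$, and it gives the first inequality in \eqref{eq-sqrt}.

Conversely, let $\beta_c<\beta'<\beta$. Choose $\psi$ with $\sup\psi=1$ and
$\psi_x^2\rho_x(\psi)\leq\beta'$ wherever $\psi_x>0$. With $a:=\sqrt{1-\beta'/\beta}$ we have, at such
vertices,
\[
 a^2\psi_x^2\bigl(1+R_x(a\psi)\bigr)=a^2\psi_x^2+\beta^{-1}\psi_x^2\rho_x(\psi)\leq1.
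\]
Hence $m\geq a\psi$. In particular $m$ is positive everywhere, and letting $\beta'\downarrow\beta_c$
gives the second inequality in \eqref{eq-sqrt}.
\end{proof}

\section{The uniform large-$N$ limit}

In this section we absorb $\beta$ into $J$ and write $s_x:=S_x^1$ and
$\pi_x:=(S_x^2,\dots,S_x^N)$. We assume $N\geq4$; smaller $N$ are covered by enlarging the constants.
The aim is to show that the second moments of $s_x/m_x$ and of a truncation of its reciprocal are both
at most $1+C/N$.

\subsection{The upper bound from Dirichlet's principle}
Let $\Lambda\subset V$ be finite, possibly equal to $V$. In this subsection the spins outside $\Lambda$
are frozen at arbitrary values, and $\av\cdot$ is the resulting measure on $\Lambda$. Put
$q(s):=s^2/(1-s^2)$.

\begin{lemma}\label{lem-bogoliubov}
Let $\varphi$ be supported in $\Lambda$, with $\varphi_x=1$, and set
\[
 W:=\sum_{uv}J_{uv}\Bigl(\av{s_us_v}+\frac1{N-1}\Bigr)(\varphi_u-\varphi_v)^2+\sum_uh_u\av{s_u}\varphi_u^2 .
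\]
Then
\[
 \av{q(s_x)}\leq\frac{N(N-1)}{(N-3)^2}\,W+\frac2{N-3}.
\]
\end{lemma}

\begin{proof}
Write the Gibbs density as $e^{-H}$. For $2\leq a\leq N$, let $X_a$ generate the rotations of all
spins in the $(1,a)$-plane, the spin at $u$ turning with speed $\varphi_u$. Thus
$X_as_u=-\varphi_uS_u^a$ and $X_aS_u^a=\varphi_us_u$. Integration by parts gives
$\av{X_aF}=\av{F\,X_aH}$. In particular $\av{(X_aH)^2}=\av{X_a^2H}$, and
\[
 X_a^2H=N\sum_{uv}J_{uv}(s_us_v+S^a_uS^a_v)(\varphi_u-\varphi_v)^2+N\sum_uh_us_u\varphi_u^2 .
\]
Since $\pi_u\cdot\pi_v\leq1$, we get $\sum_a\av{(X_aH)^2}\leq N(N-1)W$.

Take $F_a:=s_xS_x^a/(1-s_x^2)$. Near the poles, $F_a$ and its gradient are of order $|\pi_x|^{-1}$ and
$|\pi_x|^{-2}$. For $N\geq4$ we therefore have $F_a\in L^2\cap W^{1,1}$, and integration by parts
applies. A direct computation gives
\[
 \sum_aF_a^2=q(s_x),\qquad\sum_aX_aF_a=(N-3)\,q(s_x)-1 .
\]
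With $Q:=\av{q(s_x)}$, the Cauchy--Schwarz inequality yields
$((N-3)Q-1)^2\leq Q\,N(N-1)W$. The left side is at least $(N-3)^2Q^2-2(N-3)Q$. Dividing by $Q$ proves
the lemma.
\end{proof}

\begin{prop}\label{prop-upper}
Suppose that $m^\Lambda_u\geq\kappa>0$ and $h_u+\sum_vJ_{uv}\leq K$ for all $u\in\Lambda$. Then, for
every boundary condition,
\[
 \av{s_x^2}\leq(m_x^\Lambda)^2+C(\kappa,K)/N,\qquad x\in\Lambda .
\]
\end{prop}

\begin{proof}
Write $m=m^\Lambda$, and put
\[
 B:=\max\Bigl\{1,\ \max_{u\in\Lambda}\av{s_u^2}/m_u^2\Bigr\}\leq\kappa^{-2}.
\]
Then $\av{s_us_v}\leq Bm_um_v$ and $\av{s_u}\leq Bm_u$, also when $v\notin\Lambda$. Let $\varphi$
minimize $\cE_m$ among functions supported in $\Lambda$ with $\varphi_x=1$. By \eqref{eq-main},
\[
 q(m_x)=\cE_m(\varphi)\leq\cE_m(\mathbf 1_{\{x\}})\leq K .
\]
Hence $\sum J_{uv}(\varphi_u-\varphi_v)^2\leq K\kappa^{-2}$, and Lemma~\ref{lem-bogoliubov} gives
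$\av{q(s_x)}\leq Bq(m_x)+C/N$. Since $q$ is a convex function of $s^2$, Jensen's inequality gives
\[
 \av{s_x^2}\leq\frac{Bq(m_x)}{1+Bq(m_x)}+\frac CN=\frac{Bm_x^2}{1+m_x^2(B-1)}+\frac CN .
\]
If $B>1$, apply this at a vertex where $\av{s_x^2}=Bm_x^2$. We obtain
\[
 \frac{Bm_x^2(B-1)}{1+m_x^2(B-1)}\leq\frac{C}{\kappa^2N}.
\]
The denominator is at most $B$, so $B-1\leq C/(\kappa^4N)$.
\end{proof}

\subsection{An a priori lower bound}
From now on $V$ is finite and \eqref{eq-K} holds. Constants depend only on $K$. By
Proposition~\ref{prop-basic}(ii), $m_x\geq1/(K+1)$.

\begin{lemma}\label{lem-apriori}
With $c_0:=1/(16K(K+1))$, we have $\Prob(s_x<c_0)\leq Ce^{-N/C}$ for all $x$.
\end{lemma}

\begin{proof}
Given all $|s_u|$ and $\pi_u$, the signs of the $s_u$ form a ferromagnetic Ising model with fields
$Nh_u|s_u|\geq0$. By Griffiths' inequality \cite{Griffiths}, the conditional mean of the sign of $s_z$
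is at least $\tanh(Nh_z|s_z|)$. Hence $\Prob(s_z<-\varepsilon)\leq e^{-2N\varepsilon/K}$. Take
$\varepsilon=1/(4K^2)$, and consider the local field $b:=\sum_zJ_{xz}S_z+h_xe_1$. Then $|b|\leq K$ and
\[
 b^1\geq\frac3{4K}-\sum_zJ_{xz}\mathbf 1_{\{s_z<-\varepsilon\}} .
\]
By Markov's inequality, $b^1\geq1/(2K)$ except on an event of probability at most $Ce^{-N/C}$.

Given the other spins, $s_x$ has a density $p(s)$ proportional to
\[
 (1-s^2)^{(N-3)/2}\,e^{Nb^1s}\,Y\bigl(\sqrt{1-s^2}\bigr),\qquad
 Y(r):=\int_{\mathbb S^{N-2}}e^{Nr\,b^\perp\cdot\omega}\,d\omega .
\]
Here $0\leq Y'/Y\leq NK$. If $b^1\geq1/(2K)$, then for $-1<s\leq2c_0$,
\[
 (\log p)'(s)\geq\frac N{2K}-2N(K+1)s_+\geq\frac N{4K}.
\]
Thus $p(s)\leq e^{-c_0N/(4K)}p(s+c_0)$ for $s<c_0$, and integration proves the lemma.
\end{proof}

\subsection{The lower bound from Thomson's principle}
Write $S_u^1+iS_u^2=r_ue^{i\theta_u}$ with $\theta_u\in(-\pi,\pi]$, and set
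\[
 \hat s_u:=\max\{s_u,c_0\},\qquad\hat r_u:=\max\{r_u,c_0\}\geq\hat s_u .
\]
Add a ground vertex $\partial$ with $J_{u\partial}:=h_u$, $\theta_\partial:=0$, and
$r_\partial=\hat r_\partial=\hat s_\partial=m_\partial:=1$. Orient each edge $e=uv$ with $J_e>0$, and
write $\nabla_e\theta=\theta_u-\theta_v$.

Let $\mathcal F$ be generated by all $r_u$ and all $S_u^a$ with $a\geq3$. Given $\mathcal F$, the
angles form an XY model with couplings $I_e:=NJ_er_ur_v$. The next lemma is the standard statement that
a twist cannot increase the partition function of this model.

\begin{lemma}\label{lem-current}
If the real numbers $b_e$ are $\mathcal F$-measurable, then
\[
 \E\Bigl[\Bigl(\sum_eb_e\sin\nabla_e\theta\Bigr)^2\Bigm|\mathcal F\Bigr]\leq\sum_e\frac{b_e^2}{I_e}.
\]
\end{lemma}

\begin{proof}
Let $Z(t):=\int\exp\bigl(\sum_eI_e\cos(\nabla_e\theta+tb_e/I_e)\bigr)\,d\theta$. The Fourier
coefficients of $e^{I\cos}$ are nonnegative. Expanding each edge factor therefore writes $Z(t)$ as a
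nonnegative combination of characters of $t$, so $Z(t)\leq Z(0)$. The inequality $Z''(0)\leq0$ says
that the left side of the assertion is at most
$\sum_eb_e^2I_e^{-1}\,\E[\cos\nabla_e\theta\mid\mathcal F]$.
\end{proof}

Define
\[
 A:=\max\Bigl\{1,\ \max_u\av{m_u^2/\hat s_u^2}\Bigr\}\leq c_0^{-2},\qquad
 \gamma(x,y):=\Bigl\langle\frac{\pi_x\cdot\pi_y}{\hat s_x\hat s_y}\Bigr\rangle .
\]

\begin{prop}\label{prop-lower}
If $\nu:V\to\mathbb R$ satisfies $\sum_x|\nu_x|\leq2$, then
\[
 \nu\cdot\gamma\nu\leq A\,\nu\cdot g\nu+C/N .
\]
\end{prop}

\begin{proof}
Let $f$ be the electrical current with sources $\nu$ and sink $\partial$, for the conductances
$c_e:=J_em_um_v$. Then
\[
 \sum_ef_e\nabla_e\theta=\sum_x\nu_x\theta_x,\qquad
 \sum_e\frac{f_e^2}{c_e}=\nu\cdot g\nu\leq4\max_xR_x(m)\leq C .
\]
The unit current from $x$ through an edge is the expected net number of crossings by the network random
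walk started at $x$ and stopped at $\partial$ \cite[Chapter~2]{LyonsPeres}. By \eqref{eq-K}, this walk
moves to $\partial$ with probability at least $K^{-2}$ at each step. Hence $\sum_e|f_e|\leq2K^2$.

Put $\chi_e:=r_ur_v/(\hat r_u\hat r_v)\leq1$, and apply Lemma~\ref{lem-current} with $b_e=f_e\chi_e$.
By the Cauchy--Schwarz inequality, $\av{(\hat s_u\hat s_v)^{-1}}\leq A/(m_um_v)$. Therefore
\begin{equation}\label{eq-thomson}
 \Bigl\langle\Bigl(\sum_ef_e\chi_e\sin\nabla_e\theta\Bigr)^2\Bigr\rangle
 \leq\frac1N\sum_e\frac{f_e^2}{J_e}\Bigl\langle\frac1{\hat s_u\hat s_v}\Bigr\rangle
 \leq\frac AN\,\nu\cdot g\nu .
\end{equation}

The measure is invariant under a common rotation of all the $\pi_u$. Consequently
$\av{(S_u^2)^6}\leq CN^{-3}$. Put $\tau_u:=S_u^2/\hat s_u$. On the event $s_u\geq c_0$ we have
$\hat r_u=r_u$, $\tau_u=\tan\theta_u$ and $|\theta_u|\leq|S_u^2|/c_0$. By Lemma~\ref{lem-apriori} the
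complementary event has exponentially small probability, and all the variables are bounded. Thus
\[
 \|\nabla_e\theta-\chi_e\sin\nabla_e\theta\|_{L^2}\leq CN^{-3/2},\qquad
 \|\tau_u-\theta_u\|_{L^2}\leq CN^{-3/2}.
\]
Combining these bounds with \eqref{eq-thomson} and the bound on $\sum|f_e|$ gives
\[
 \Bigl\|\sum_x\nu_x\tau_x\Bigr\|_{L^2}\leq\Bigl(\frac AN\,\nu\cdot g\nu\Bigr)^{1/2}+CN^{-3/2}.
\]
By rotation invariance, $\gamma(x,y)=(N-1)\av{\tau_x\tau_y}$. Squaring the last inequality proves the
proposition.
\end{proof}

\subsection{Proof of the uniform limit}
\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Put $a_x:=\hat s_x/m_x$. By Lemma~\ref{lem-apriori} and \eqref{eq-main},
\begin{equation}\label{eq-diagonal}
 \gamma(x,x)=m_x^{-2}\av{a_x^{-2}}-1+O(e^{-N/C}),\qquad g(x,x)=m_x^{-2}-1 .
\end{equation}
Proposition~\ref{prop-lower} with $\nu=\mathbf 1_{\{x\}}$ therefore gives
\[
 \av{a_x^{-2}}\leq m_x^2+A(1-m_x^2)+C/N=A-m_x^2(A-1)+C/N .
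\]
If $A>1$, take $x$ with $\av{a_x^{-2}}=A$. This shows that $A\leq1+C/N$. Together with
Proposition~\ref{prop-upper} and Lemma~\ref{lem-apriori}, we have proved
\[
 \av{a_x^2}\leq1+C/N,\qquad\av{a_x^{-2}}\leq1+C/N .
\]
Since $\av{a_x^{-2}}^{-1/2}\leq\av{a_x}\leq\av{a_x^2}^{1/2}$, it follows that
$|\av{a_x}-1|\leq C/N$. This is the first estimate. We also obtain
\begin{equation}\label{eq-concentration}
 \av{(a_x-1)^2}\leq\av{(a_x-a_x^{-1})^2}\leq C/N .
\end{equation}

Next, $\av{a_x^{-2}}\geq\av{a_x^2}^{-1}\geq1-C/N$, so \eqref{eq-diagonal} gives
$\gamma(x,x)=g(x,x)+O(1/N)$. Applying Proposition~\ref{prop-lower} with
$\nu=\mathbf 1_{\{x\}}\pm\mathbf 1_{\{y\}}$, we find $\gamma(x,y)=g(x,y)+O(1/N)$. By
\eqref{eq-concentration},
\[
 \av{s_xs_y}=m_xm_y+O(N^{-1/2}),\qquad\av{\pi_x\cdot\pi_y}=m_xm_y\gamma(x,y)+O(N^{-1/2}).
\]
Adding these two relations gives the second estimate.
\end{proof}

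\begin{proof}[Proof of Corollary~\ref{cor-infinite}]
For $h>0$, the networks $\Lambda$ with fields $h^\Lambda$ satisfy \eqref{eq-K} with a common $K$. Part
(i) follows from Theorem~\ref{thm-limit} and Proposition~\ref{prop-basic}(iii).

For (ii), fix a finite $\Lambda\ni x$. Every component of $\Lambda$ has a vertex with $h^\Lambda>0$, so
$m^\Lambda>0$ by Proposition~\ref{prop-basic}(ii). At $h=0$ we may take $e_1$ to be the direction of
$\int S_x\,d\mu$. Conditioning on the spins outside $\Lambda$ and applying
Proposition~\ref{prop-upper} gives
$|\int S_x\,d\mu|^2\leq(m_x^\Lambda)^2+C_\Lambda/N$. Let $N\to\infty$ and then $\Lambda\uparrow V$.
\end{proof}

\section{Transitive graphs, trees and percolation clusters}

Throughout this section $h=0$.

\subsection{Quasi-transitive graphs}
\begin{proof}[Proof of Theorem~\ref{thm-examples}(a)]
If the graph is recurrent, then $\rho_x(\psi)=\infty$ for every bounded $\psi$, so $\beta_c=\infty$. If
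it is transient, then $\beta_c\leq\sup_xR(x\leftrightarrow\infty)<\infty$.

The largest subsolution is invariant under automorphisms. Since $\beta_c\geq1/D$,
Proposition~\ref{prop-basic}(ii) gives $\sup m\leq C\inf m$ uniformly in $\beta>\beta_c$. The two-sided
bound now follows from \eqref{eq-sqrt}. On a transitive graph $m$ is constant, so \eqref{eq-sqrt} gives
$m^2=1-\beta_c/\beta$, while \eqref{eq-main} gives $m^2=1-R(x\leftrightarrow\infty)/\beta$.
\end{proof}

\subsection{Trees}
Define $t=t(\beta)\in(0,1)$ by
\[
 \beta=\frac t{1-t^2}.
\]

\begin{lemma}\label{lem-tree}
Let $\Lambda$ be a finite set that induces a tree in an infinite connected graph. Then, for
$o\in\Lambda$,
\[
 m_o\leq m_o^\Lambda\leq\beta\sum_{v\in\Lambda}\ \sum_{w\notin\Lambda,\ w\sim v}t^{d(o,v)},
\]
where $d$ is the distance in $\Lambda$.
\end{lemma}

\begin{proof}
Let $L=\operatorname{diag}(\lambda)-\beta J$ be the matrix on $\Lambda$ determined by
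$Lm^\Lambda=h^\Lambda$. By \eqref{eq-ground} it is positive definite, and $T:=L^{-1}$ satisfies
$T_{xx}=1-(m_x^\Lambda)^2\leq1$. The matrix $T$ is the covariance of a Gaussian Markov field on the
tree $\Lambda$.

Let $x,y\in\Lambda$ be adjacent. No other path joins them, so the inverse of the $\{x,y\}$ block of $T$
has off-diagonal entry $-\beta$. Their correlation coefficient $\varrho$ therefore satisfies
\[
 \frac{\varrho}{1-\varrho^2}=\beta\sqrt{T_{xx}T_{yy}}\leq\beta,
\]
so $0<\varrho\leq t$. By the Markov property, correlation coefficients multiply along paths. Hence
$T_{ov}\leq t^{d(o,v)}$, and the lemma follows from $m^\Lambda=Th^\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-examples}(b)]
The value $\beta=b/(b^2-1)$ corresponds to $t=1/b$. Suppose that $t<1/b$. Then there are finite
cutsets $\Pi$ for which $\sum_{w\in\Pi}t^{|w|}$ is arbitrarily small. Apply Lemma~\ref{lem-tree} to
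the component of the root in the complement of $\Pi$. This shows that $m$ vanishes at the root, and
hence that $\beta\leq\beta_c$.

Suppose now that $1/b<t<1$. By the max-flow min-cut theorem \cite[Chapter~3]{LyonsPeres}, there is a
nonzero measure $\nu$ on the rays $\xi$ from the root such that $\nu\{\xi\ni v\}\leq t^{|v|}$ for all
$v$. Let $x\wedge\xi$ be the last common vertex of $\xi$ and the path from the root to $x$, and set
\[
 \psi_x:=\int t^{|x|-2|x\wedge\xi|}\,d\nu(\xi).
\]
Then $0<\psi_x\leq\sum_{k\leq|x|}t^{|x|-k}\leq1/(1-t)$. Consider the operator
\[
 (Lu)_x:=\frac{1+(\deg x-1)t^2}{t}\,u_x-\sum_{y\sim x}u_y,
\]
which also describes finite trees in zero field \cite{TitovTrombettoni}. The integrand defining $\psi$
is divided by $t$ along exactly one edge from each vertex and multiplied by $t$ along the others. Hence
$L\psi=0$. In the same way, $u:=\beta t^{d(x,\cdot)}$ satisfies $Lu=\mathbf 1_{\{x\}}$.

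Thus $u/(\psi_x\psi)$ is a positive fundamental solution, with pole $x$, for the network with
conductances $\psi_y\psi_z$. It dominates the Green function of that network, whose value at $x$ is
$\rho_x(\psi)$. Therefore $\psi_x^2\rho_x(\psi)\leq u_x=\beta$ for every $x$, and $\beta_c\leq\beta$.
\end{proof}

\subsection{Percolation clusters}
We first show that finiteness of $\beta_c$ is stable under embeddings.

\begin{lemma}\label{lem-embed}
Let $G$ and $G'$ be infinite connected graphs, and let $\iota$ be a finite-to-one map between their
vertex sets. Suppose that for each edge $uv$ of $G$ there is a path $\Gamma_{uv}$ of length at most
$\ell$ from $\iota(u)$ to $\iota(v)$, and that each edge of $G'$ lies on at most $\ell$ of these paths.
Then
\[
 \beta_c(G')\leq2\ell^2\beta_c(G)+2\ell .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be bounded on $G$, with $\psi_u^2\rho_u(\psi)\leq\beta'$ wherever $\psi_u>0$. Define
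$\psi'_z$ as the maximum of $\psi_u$ over all edges $uv$ with $z\in\Gamma_{uv}$, and as zero if there
are none. Along $\Gamma_{uv}$ we have $\psi'\geq\max\{\psi_u,\psi_v\}$. Taking $\beta=1$ in
\eqref{eq-energy}, the Cauchy--Schwarz inequality gives
$\cE_\psi(\varphi\circ\iota)\leq\ell^2\cE_{\psi'}(\varphi)$ for finitely supported $\varphi$ on $G'$.
If $\psi'_z=\psi_u>0$ with $z\in\Gamma_{uv}$, then
\[
 (\psi'_z)^2\varphi_z^2\leq2\psi_u^2\varphi_{\iota(u)}^2+2\psi_u^2(\varphi_z-\varphi_{\iota(u)})^2
 \leq(2\ell^2\beta'+2\ell)\,\cE_{\psi'}(\varphi).
\]
The lemma follows from \eqref{eq-betac}.
\end{proof}

Transience of the infinite cluster \cite{GKZ} is not enough for \eqref{eq-betac}, because resistances
to infinity are unbounded on the cluster. We extract a subgraph on which they are bounded.

\begin{lemma}\label{lem-core}
There is $p_0<1$ such that, with positive probability, site percolation on $\Z^3$ with parameter $p_0$
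contains an open infinite connected subgraph $H$ with $\sup_{x\in H}R_H(x\leftrightarrow\infty)<\infty$.
\end{lemma}

\begin{proof}
Fix a large integer $M$. A $j$-block is a cube $M^jz+\{0,\dots,M^j-1\}^3$, and a $(j+1)$-block has
$M^3$ children. Call a $0$-block good if it is open, and a $(j+1)$-block good if at most one of its
children is not good. The probability $\varepsilon_j$ that a $j$-block is not good satisfies
$\varepsilon_{j+1}\leq M^6\varepsilon_j^2$. For $p_0$ close to $1$ we thus have
$\sum_j\varepsilon_j<1$, so with positive probability all blocks containing the origin are good.

The core of a good $0$-block is its site. The core of a larger good block is the union of the cores of
its good children. For a function $\varphi$, define $\varphi_B$ recursively as the average of
$\varphi_b$ over the good children $b$ of $B$. For adjacent good $j$-blocks $B,B'$, let $\cE(B,B')$ be
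the sum of $(\varphi_x-\varphi_y)^2$ over the edges within the union of their cores. We claim that
\begin{equation}\label{eq-blocks}
 (\varphi_B-\varphi_{B'})^2\leq4^{-j}\,\cE(B,B').
\end{equation}
This is trivial for $j=0$. Assume it for $j$, and let $B,B'$ be adjacent good $(j+1)$-blocks. Choose
good children $b$ of $B$ and $b'$ of $B'$ independently and uniformly. Join them, in the array of
children of $B\cup B'$, by changing the three coordinates in order. Let $\mathcal T$ be the set of
children within $\ell^\infty$-distance $2$ of this path. Then $|\mathcal T|\leq CM$. A given child lies
in $\mathcal T$ with probability at most $C/M^2$, since being close to one of the three segments
restricts two of the six coordinates of $(b,b')$.

The set $\mathcal T$ is a union of three rectangular arrays with sides at least $3$, and consecutive
arrays share at least $27$ blocks. Such arrays are $3$-connected. Hence $\mathcal T$ remains connected
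after its at most two bad blocks are removed, and it contains a simple path $b=b_0,\dots,b_n=b'$ of
good blocks. By Jensen's inequality and the induction hypothesis,
\[
 (\varphi_B-\varphi_{B'})^2\leq\E(\varphi_b-\varphi_{b'})^2
 \leq CM\,4^{-j}\,\E\sum_i\cE(b_i,b_{i+1})\leq\frac CM\,4^{-j}\,\cE(B,B').
\]
This proves \eqref{eq-blocks} if $M$ is large.

Let $H_0$ be the subgraph induced by the union of the cores of the blocks containing the origin. Let
$\varphi$ be finitely supported on $H_0$, with Dirichlet energy $\cE$. For $x\in H_0$, the $j$-block
$B_j$ containing $x$ is good for every $j$, and its core lies in $H_0$. The good children of a good
block form a connected set, so \eqref{eq-blocks} gives
$|\varphi_{B_j}-\varphi_{B_{j+1}}|\leq M^32^{-j}\sqrt{\cE}$. Since $\varphi_{B_j}\to0$, summation gives
$\varphi_x^2\leq4M^6\cE$. Any component of $H_0$ is therefore infinite and can serve as $H$.
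\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-examples}(c)]
We use static renormalization \cite[Section~7.4]{Grimmett} in the following form. For $p>p_c$ and
$p_0<1$, there are an integer $n$ and a random set of good sites $z\in\Z^d$ which stochastically
dominates site percolation with parameter $p_0$. To each good $z$ there corresponds an open connected
set within distance $Cn$ of $nz$, and the sets corresponding to adjacent good sites intersect.

Choose a vertex $\iota(z)$ in each of these sets. With positive probability, the good sites of
$\Z^3\times\{0\}$ contain a graph $H$ as in Lemma~\ref{lem-core}, and $\beta_c(H)<\infty$. The map
$\iota$ sends $H$ into the unique infinite cluster and satisfies the hypotheses of
Lemma~\ref{lem-embed}. So the critical value of the infinite cluster is finite with positive
probability. It is translation invariant, and hence almost surely constant.
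\end{proof}

\section{The counterexamples}

\subsection{Transience on average without order}
\begin{proof}[Proof of Theorem~\ref{thm-toa}]
For $j\in\Z$, let $v(j)$ be the $2$-adic valuation of $3j+1$, and put $r(j):=(1+v(j))^2$. Replace the
edge $e=\{x,x+e_i\}$ of $\Z^3$ by a path with $r_e:=r(x_i)$ edges. The set $\{v\geq k\}$ is a residue
class modulo $2^k$, and $v(j)\leq\log_2(3|j|+1)$. Consequently, for $n\geq1$,
\begin{equation}\label{eq-average-r}
 \frac1n\sum_{|j|\leq n}r(j+j_0)^2\leq C\log^4(2+|j_0|).
\end{equation}
In particular, $B_n$ contains the subdivided cube $[-cn,cn]^3$ and is contained in the subdivided cube
$[-n,n]^3$, so $|B_n|$ is of order $n^3$.

Let $f$ be a unit flow from the origin to infinity in $\Z^3$ with $|f(e)|\leq C(1+|e|)^{-2}$. Thomson's
principle gives, for $x\in\Z^3$,
\[
 R(x\leftrightarrow\infty)\leq\sum_ef(e)^2\,r_{e+x}.
\]
By Minkowski's inequality and \eqref{eq-average-r}, the mean square of $R(x\leftrightarrow\infty)$ over
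$\Z^3\cap[-n,n]^3$ is bounded. A vertex on the path replacing $\{x,x+e_i\}$ has resistance at most
$r_e+R(x\leftrightarrow\infty)$. Summing over the paths and using the Cauchy--Schwarz inequality proves
\eqref{eq-toa}.

Delete the interiors of the paths with $v\geq k$, for $k\geq1$. The remaining components, which we call
$k$-cells, are subdivided cubes. Each has $6\cdot4^k$ outgoing paths, of length at least $(k+1)^2$.
Every vertex belongs to a $k$-cell when $k$ is large.

By Lemma~\ref{lem-tree}, $m\leq2\beta t^{k^2/2-1}$ at the midpoint of an outgoing path. Let $\varphi$
be the indicator of the $k$-cell of $x$ together with its outgoing paths up to their midpoints. Then
\eqref{eq-sub} gives
\[
 m_x^2\leq\cE_m(\varphi)\leq12\,\beta^2\,4^k\,t^{k^2/2-1}.
\]
Letting $k\to\infty$ shows that $m\equiv0$ for every $\beta$. Thus $\beta_c=\infty$.

Now fix $N$ and $\beta$. After normalization, the kernel $e^{N\beta S\cdot S'}$ is doubly stochastic
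and bounded below. Its $\ell$-th power is therefore $1+O(\vartheta^\ell)$, uniformly, for some
$\vartheta<1$. Let $\Lambda$ consist of a $k$-cell and the first $k^2$ vertices of each outgoing path,
and condition on the spins outside $\Lambda$. At $h=0$, the law of the spins in the cell has density
$1+O(4^k\vartheta^{k^2})$ with respect to the free measure on the cell, under which $S_x$ has mean
zero. A field $h$ changes the density by a factor between $e^{-2Nh|\Lambda|}$ and $e^{2Nh|\Lambda|}$.
Hence, for $h\leq1$,
\[
 |\av{S_x^1}|\leq C4^k\vartheta^{k^2}+C_kh
\]
for every $x$ in a $k$-cell at distance at least $C_k$ from the complement of $B_n$.

The vertices outside the $k$-cells have upper density at most $Ck^22^{-k}$ in $B_n$. The excluded
boundary layer has $O_k(n^2)$ vertices, because it meets each subdivided coordinate line in $O_k(1)$
points. Letting $n\to\infty$, then $h\downarrow0$, and then $k\to\infty$ completes the proof.
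\end{proof}

\subsection{A smeared transition}
\begin{proof}[Proof of Theorem~\ref{thm-smeared}]
We first identify the order parameter. If $x+\Lambda_k\subset\Lambda_n$, then
$m_x\leq m_x^{\Lambda_n}\leq m_x^{x+\Lambda_k}$. Theorem~\ref{thm-limit},
Proposition~\ref{prop-basic}(iii) and the ergodic theorem therefore give
\[
 \overline m(\beta)=\lim_{h\downarrow0}\E\,m_0(\beta,h)=\E\,m_0(\beta)\qquad\text{almost surely}.
\]
Let $w_0$ take the value $1-2^{-j}$ with probability $p_j>0$, for $j\geq1$. The $p_j$ are chosen below.

Since $J\leq1$, we have $\beta_c\geq\beta_0$. For the converse, fix $\ell$ and $\eta>0$. Almost surely
there are $\ell$ consecutive layers with $w\geq1-\eta$, and we relabel them $1,\dots,\ell$. Put
$\psi_x:=\sin(\pi x_4/(\ell+1))$ in this slab and $\psi:=0$ outside. Let $\Delta_\ell$ be the Dirichlet
Laplacian of the slab. In the fourth coordinate it has orthonormal modes $u_1,\dots,u_\ell$, with
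eigenvalues $\varepsilon_j=2-2\cos(\pi j/(\ell+1))$, and $(-\Delta_\ell-\varepsilon_1)\psi=0$. The
function $G(s):=(-\Delta_{\Z^3}+s)^{-1}(0,0)$ is finite and continuous on $[0,4]$. By
\eqref{eq-ground},
\[
 (1-\eta)\,\psi_x^2\rho_x(\psi)\leq\sum_ju_j(x_4)^2\,G(\varepsilon_j-\varepsilon_1).
\]
Since $\sum_ju_j(x_4)^2=1$ and $\varepsilon_1\to0$, the right side equals
\[
 \sum_ju_j(x_4)^2\,G(\varepsilon_j)+o(1)=(-\Delta_\ell)^{-1}(x,x)+o(1)\leq\beta_0+o(1),
\]
uniformly in $x$ as $\ell\to\infty$. Here we used $\beta_0=(-\Delta_{\Z^4})^{-1}(0,0)$, which is
Theorem~\ref{thm-examples}(a). Letting $\ell\to\infty$ and $\eta\downarrow0$ gives $\beta_c=\beta_0$.
In particular $\overline m(\beta)>0$ for $\beta>\beta_0$.

It remains to choose the $p_j$. Put $\delta_j:=2^{-j}\beta_0$. The model with unit couplings has zero
magnetization at inverse temperature $(1-4^{-j})\beta_0$. By Proposition~\ref{prop-basic}(iii), there
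is $n_j$ such that $m_0^{\Lambda_{n_j}}\leq\frac12e^{-1/\delta_{j+1}}$ in that model. Choose the $p_i$
to decay so fast that
\[
 (2n_j+1)\sum_{i>j}p_i\leq\tfrac12e^{-1/\delta_{j+1}}\qquad\text{for all }j\geq1 .
\]
Let $\delta_{j+1}<\beta-\beta_0\leq\delta_j$. If $w_k\leq1-2^{-j}$ for all $|k|\leq n_j$, then
$\beta J_{xy}\leq(1-4^{-j})\beta_0$ on every edge meeting $\Lambda_{n_j}$. On this event
Proposition~\ref{prop-basic} gives $m_0(\beta)\leq\frac12e^{-1/\delta_{j+1}}$. The complementary event
has probability at most $\frac12e^{-1/\delta_{j+1}}$. Therefore
\[
 \overline m(\beta)=\E\,m_0(\beta)\leq e^{-1/\delta_{j+1}}\leq e^{-1/(\beta-\beta_0)}.\qedhere
\]
\end{proof}

\end{document}
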